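\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\block}{\vskip0.5cm\noindent}
\begin{document}

\begin{center}
{\Large\bf Fine-Tuning and Self-Tuning in Brane Worlds\\[5pt]
with Several Bulk Scalars}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1truecm

\noindent{\bf Abstract:}
We ask when a flat brane with finite Planck mass requires a fine-tuned tension. For any number of bulk scalars with smooth couplings we prove that the allowed tensions form a set of Hausdorff dimension zero. This holds for every resolution of the singularities with finitely many moduli, and for infinite extra dimensions in which the scalars converge. We then show that the unrestricted no-go statement is false. Two canonical scalars and a single brane admit flat, asymptotically anti de Sitter solutions with bounded curvature, finite Planck mass and no tachyons, for every tension in an interval. The ratio of the end points of the interval can be arbitrarily large.
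\vskip 1truecm

This paper takes up a question raised by the work of F\"orste, Lalak, Lavignac and Nilles \cite{FLLN1,FLLN2}, which is summarized in \cite{talk}. The observed cosmological constant lies 60 to 120 orders of magnitude below field theoretic estimates. In four dimensions, Weinberg's theorem \cite{Weinberg} obstructs its cancellation by adjusting fields. With an extra dimension, the vacuum energy on a brane may bend the transverse space and leave the brane flat \cite{RuSh}. Following \cite{CEGH,FLLN2}, we call a model self-tuning if flat solutions exist for a whole interval of brane tensions.

The self-tuning solutions of \cite{ADKS,KSS} have naked singularities. In \cite{FLLN1,FLLN2} these were replaced by branes, which turned out to be fine-tuned, and in \cite{talk} the same outcome is expected for any other resolution. Cs\'aki, Erlich, Grojean and Hollowood \cite{CEGH} showed that with one bulk scalar, regular solutions with finite Planck mass are fine-tuned as well. They speculated that additional fields might restore self-tuning. Hiding the singularity of a spatially flat brane behind a horizon violates the null energy condition \cite{CF}.

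Later proposals change the type of the action or give up the finite Planck mass. The unconventional kinetic terms of \cite{KKL,FNZ} lead to instabilities \cite{FNZ}, and the regular self-tuning background with higher curvature terms in \cite{CDD} has a ghost. Regular solutions are also known for a nonlinear bulk fluid \cite{ACK} and for a cuscuton field \cite{LM}, where the full stability analysis is left open. In the holographic mechanism of \cite{CKN} one side of the brane has infinite volume, and four dimensional gravity comes from an induced Einstein term. To our knowledge, no regular self-tuning model with finite Planck mass has been found in Einstein gravity with ordinary scalars.

The paper is organized as follows. We first describe the setup and recall the two standard examples. We then prove a no-go theorem, statement (A), which extends those of \cite{FLLN1,FLLN2,CEGH} to any number of scalars and to general resolutions. Next comes the main result, statement (B), which gives regular self-tuning models with two canonical scalars. They show that neither the convergence nor the smoothness assumed in (A) can be dropped. Finally, we discuss stability and the issue of nearby curved solutions.

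\block
We set the five dimensional Planck mass to one and consider
\begin{equation}\label{action}
S=\int d^5x\sqrt{-G}\Big[R-\tfrac12K_{ab}(\Phi)\,\partial\Phi^a\partial\Phi^b-V(\Phi)\Big]
-\sum_i\int d^4x\sqrt{-G_i}\,f_i(\Phi).
\end{equation}
Here $K_{ab}$ is positive definite and $G_i$ is the metric induced on the $i$th brane. There are finitely many branes, and ours sits at $y=0$. A flat solution has
\begin{equation}
ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \Phi=\Phi(y),\qquad A(0)=0 .
\end{equation}
With a prime for $d/dy$, we define
\begin{equation}
W=-6A',\qquad p_a=K_{ab}\Phi^{b\,\prime},\qquad H=\tfrac12|p|^2-V-\tfrac13W^2 .
\end{equation}
The bulk equations are the constraint $H=0$ and
\begin{equation}\label{flow}
\Phi'=\frac{\partial H}{\partial p},\qquad
p'=-\frac{\partial H}{\partial\Phi}+\frac23Wp,\qquad
W'=|p|^2-H .
\end{equation}
At a brane $\Phi$ is continuous, while $p$ and $W$ jump by
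\begin{equation}\label{jump}
[p]=\partial f_i,\qquad [W]=f_i .
\end{equation}
The effective Planck mass is $M_{Pl}^2=\int dy\,e^{2A}$. The consistency condition of \cite{FLLN2} demands that the on-shell action vanish,
\begin{equation}\label{consistent}
\int dy\,e^{4A}\Big(\tfrac23V+\tfrac13\sum_if_i\,\delta(y-y_i)\Big)
=\tfrac13\int dy\,\big(e^{4A}W\big)'=0 .
\end{equation}

We will use two notions of regularity. In the bulk, the Riemann tensor is the sum of a boost invariant part proportional to $W^2$ and a part proportional to $|p|^2$. We say that the curvature is bounded if $W$ and $|p|$ are. An observer falling freely towards $e^A\to0$ is boosted by a factor of order $e^{-A}$. The tidal forces on such an observer are bounded if in addition $|p|e^{-A}$ is bounded.

\block
In the Randall--Sundrum model \cite{RS1,RS2} the scalars are constant. For a solution symmetric under $y\to-y$, the constraint and (\ref{jump}) give $f_0=\sqrt{-12V}$. Only one tension is allowed.

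In the models of \cite{ADKS,KSS} one has $V=0$, hence $W=3/(2(y_c-y))$ for $y>0$. The integration constant $y_c$ adjusts to the tension. However, $e^{4A}W$ is a nonzero constant, so cutting space off at the singularities violates (\ref{consistent}). Something has to be put in their place.

\block
We now allow for general ends of the extra dimension. We describe the right end; the left one is its mirror image.
\begin{itemize}
\item[(a)] Space ends at finite $y$ on a boundary with vacuum energy $B(\Phi,u)$, where $B$ is smooth and $u$ denotes finitely many moduli. The boundary conditions are
\begin{equation}\label{cap}
W=-B,\qquad p=-\partial_\Phi B,\qquad \partial_uB=0 .
\end{equation}
There may be countably many sectors, each with its own $B$, labelled for instance by quantized fluxes.
\item[(b)] Space extends to $y=\infty$, the integral $\int^\infty e^{2A}dy$ is finite, and the scalars tend to a limit.
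\item[(c)] There is a single canonical scalar, space extends to $y=\infty$, the integral $\int^\infty e^{2A}dy$ is finite, and the curvature is bounded.
\end{itemize}
Case (a) describes any resolution in which a neighbourhood of the singularity is replaced by a sector with a smooth action and finitely many moduli. If the metric $K_{ab}$ is complete, case (b) includes all infinite ends with finite Planck mass and bounded tidal forces. Indeed, $A$ then decreases at least linearly, so that $\int|p|\,dy$ is finite. No genericity assumption is made on $V$ or $B$.

\medskip\noindent
{\bf (A)} {\it Let $K_{ab}$, $V$ and the $f_i$ be smooth, and let $f_0=f+T\,h$ with $h(\Phi)>0$. The values of $T$ for which there is a flat solution with each end of type (a), (b) or (c) form a set of Hausdorff dimension zero. In particular, this set has measure zero and contains no interval.}
\medskip

The idea is to show that $T$ must be a critical value of a function, in the spirit of Weinberg's argument. Let $X$ be the vector field (\ref{flow}) on the space of all $z=(\Phi,p,W)$, and let
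\begin{equation}
\alpha=dW-p_a\,d\Phi^a .
\end{equation}
(The same contact structure appears in cosmology \cite{Sloan}.) From (\ref{flow}) we get $\alpha(X)=-H$ and $i_Xd\alpha=dH+\frac23W\alpha$. Hence ${\cal L}_X\alpha=\frac23W\alpha$. For any vector $\xi$ transported by the flow this means
\begin{equation}\label{conserved}
\big(e^{4A}\alpha(\xi)\big)'=0 .
\end{equation}
By a family we mean a $C^r$ map from a finite dimensional manifold into the space of $z$. We call a point of a family null if the pullback of $\alpha$ vanishes there. We first show that, for each finite $r$, there are countably many families such that every end passes through a null point of one of them.

In case (a) we take $(\Phi,u)\mapsto(\Phi,-\partial_\Phi B,-B)$. The pullback of $\alpha$ is $-\partial_uB\,du$, which vanishes by (\ref{cap}).

In case (b), $W$ is nondecreasing beyond the last brane. It is eventually positive, because $\int^\infty e^{2A}dy$ is finite. It is also bounded, since otherwise $W'=2V+\frac23W^2$ would make it diverge at finite $y$. Thus $W\to W_*>0$. Then $|p|^2$ is integrable and has a limit by the constraint, so $p\to0$. The solution therefore converges to a zero of $X$ with $W_*>0$.

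At such a zero we use the centre-stable manifold theorem \cite{Kelley,HPS}. For each $r$ it gives a neighbourhood and a locally invariant $C^r$ manifold $\cal N$, which contains every orbit that stays in the neighbourhood for all later $y$. At the zero, $\cal N$ is tangent to the sum of the generalized eigenspaces with nonpositive real part. If the neighbourhood is small, tangent vectors of $\cal N$ grow along such an orbit no faster than $e^{W_*y/4}$, while $e^{4A}$ decays at least like $e^{-W_*y/2}$. By (\ref{conserved}), all points of the orbit are null points of $\cal N$. Countably many of these neighbourhoods cover all the zeros in question.

In case (c) we may assume that $\Phi$ has no finite limit. Then $W$ is positive and strictly increasing beyond some $y_0$. At a turning point $y_1>y_0$ we have $V=-W(y_1)^2/3$. By the constraint, this is lower than $V$ at any point visited for $y_0\le y<y_1$. So each swing goes beyond the range covered before. With infinitely many swings, a fixed interval would be crossed infinitely often. By the constraint and the growth of $W$, the speed $|p|$ would be bounded below on these crossings, and $W$ would be unbounded.

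Hence $\Phi$ eventually runs monotonically to infinity, say to $+\infty$, and $dW/d\Phi=p=(2V+\frac23W^2)^{1/2}$. Two different solutions of this kind would obey
\begin{equation}
\frac{d}{d\Phi}\log|W_1-W_2|=\frac23\,\frac{W_1+W_2}{p_1+p_2}.
\end{equation}
Since $p_1+p_2$ is integrable in $\Phi$, the right hand side is not. This contradicts the boundedness of $W_1$ and $W_2$. There is thus at most one such orbit in each direction, and a single point on it serves as the family.

Now we transport the families to our brane. For each bulk interval we apply the flow and add the flow time $t$ as a parameter. This multiplies the pullback of $\alpha$ by a function and adds $-H\,dt$, which vanishes on a solution. The jumps (\ref{jump}) preserve $\alpha$. So the data $z_\pm$ of any solution at $y=0^\pm$ are null points of two families taken from a countable list. On the product of the two parameter spaces we define, in local coordinates for $\Phi$,
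\begin{equation}
\tau=\frac{W_+-W_--p_+\cdot(\Phi_+-\Phi_-)-f(\Phi_-)}{h(\Phi_-)} .
\end{equation}
At a solution with tension parameter $T$, the conditions (\ref{jump}) give $\tau=T$ and
\begin{equation}
h\,d\tau=\alpha_+-\alpha_-+(p_+-p_--\partial f_0)\cdot d\Phi_--(\Phi_+-\Phi_-)\cdot dp_+=0 .
\end{equation}
Thus $T$ is a critical value of $\tau$. The critical values of a real $C^r$ function on a $d$ dimensional manifold have vanishing $d/r$ dimensional Hausdorff measure (\cite{Federer}, Theorem 3.4.3). For given boundary sectors, $d$ is bounded independently of $r$. Letting $r\to\infty$ and then taking the countable union over sectors proves (A).

\block
Next we construct self-tuning models. They contain one brane, at the fixed point of $y\to-y$, and two canonical scalars $\Phi=(\phi,\theta)$. The potential has a valley which splits and rejoins infinitely often. At each fork the scalars may take a short or a long route, and the choice slightly changes the tension needed for a flat brane.

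The motivation is Kakeya's observation \cite{Kakeya} that the subsums of a slowly decreasing convergent series fill an interval. The same effect underlies the blenders of dynamical systems \cite{BD}. With finitely many choices one would expect a discrete set of vacuum energies, as in \cite{BP,ADK}. Here the extra dimension supplies infinitely many choices, and we will prove that no gaps remain.

The bulk potential is
\begin{equation}\label{pot}
V=V_0(\phi)+v+\tfrac12\,g(\phi)^2\beta(\phi,\theta),\qquad g=-\frac{dV_0}{d\phi},
\end{equation}
where $v$ is a constant. We consider two choices,
\begin{equation}
\begin{array}{llll}
\mbox{model I:} & V_0=e^{-\phi}-1, & g=e^{-\phi}, & \phi_\infty=\infty,\\[3pt]
\mbox{model II:} & V_0=\frac12\phi^2-\frac16\phi, & g=\frac16-\phi, & \phi_\infty=\frac16 .
\end{array}
\end{equation}
The function $\beta$ is specified in terms of positive constants $\sigma,b,\kappa,\rho,\eta$. We divide $0\le\phi<\phi_\infty$ into cells by
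\begin{equation}
\phi_0=0,\qquad \phi_{j+1}=\phi_j+\delta_j,\qquad \delta_j=\eta g_j,\qquad g_j=g(\phi_j),
\end{equation}
and put $P_j=(\phi_j,0)$. On each base $P_jP_{j+1}$ we erect, in $\theta\geq0$, an isosceles triangle whose two sides have total length $\sigma\delta_j$. The union of all bases and sides is the network of valleys $\Gamma$. We let $\beta$ be any function which is smooth for $\phi<\phi_\infty$ and satisfies
\begin{equation}\label{beta}
0\le\beta\le2b^2,\qquad \beta\le\kappa\ \mbox{ on }\Gamma,\qquad
\beta\ge b^2\ \mbox{ away from }\Gamma .
\end{equation}
The last condition applies to points whose distance from the edges of the $j$th triangle exceeds $\rho\delta_j$ for all $j$. Finally, $D$ is the closed disc of radius $\rho\delta_0$ around $P_0$.

An example is $\beta=\frac12\kappa+\frac32b^2\prod_e(1-k_e)$. The product runs over all edges, and $k_e$ is a fixed smooth bump, rescaled with $\delta_j$, which equals one on the edge $e$ and vanishes beyond the distance $\rho\delta_j$. With this choice $V$ is smooth on the whole plane in model I. In model II it is smooth except at the single point $(\phi_\infty,0)$, near which its second derivatives stay bounded.

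\medskip\noindent
{\bf (B)} {\it Let ${\cal I}=[\epsilon,1]$ in model I, with any $0<\epsilon<1$, and let ${\cal I}=[0.28,0.36]$ in model II. There are positive constants $\sigma,b,\kappa,\rho,\eta,v_0$ with the following property. For every $|v|\le v_0$, every $\beta$ obeying (\ref{beta}), and every smooth brane coupling $f$ with
\begin{equation}\label{fcond}
T\equiv\min_Df\in{\cal I},\qquad f>4\ \mbox{ on }\partial D,
\end{equation}
there is a symmetric flat solution defined for all $y$. Its bulk curvature is bounded and tends to that of $adS_5$. Its Planck mass is finite, it satisfies (\ref{consistent}), and on the orbifold it has no normalizable fluctuation of negative mass squared. In model II the scalars converge and the tidal forces are bounded.}
\medskip

The conditions on $v$, $\beta$ and $f$ are all inequalities. For instance, we may take a stiff potential $f=T+M|\Phi|^2$, as in \cite{GW}, with any $M>4/(\rho\delta_0)^2$. Corrections to $f$ of arbitrary functional form do no harm as long as (\ref{fcond}) holds. For comparison, the Randall--Sundrum tension for the asymptotic curvature of model II is $1/\sqrt6\approx0.41$.

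\block
To prove (B), we begin with some comparison functions. We absorb $v$ into $V_0$ and define, for $0<c\le1$,
\begin{equation}\label{Wc}
W_c(\phi)=\sqrt{-3V_0+\tfrac32c^2g^2},\qquad
r_c=\frac{1}{cg}\frac{dW_c}{d\phi}=\frac{3}{2cW_c}\Big(1+c^2\frac{dg}{d\phi}\Big).
\end{equation}
Where $\beta=0$, a solution with $W=W_c$ has $|\Phi'|=cg$. We need numbers $c_0<c_1<c_2<c_3\le1$ and $\sigma$ such that, on $0\le\phi<\phi_\infty$,
\begin{equation}\label{ineq}
\inf r_{c_0}>\sigma>\sup r_{c_1},\qquad \inf r_{c_2}>1>\sup|r_{c_3}|,
\end{equation}
and such that
\begin{equation}\label{window}
{\cal I}\subset\big(2W_{c_1}(0),\,2W_{c_2}(0)\big).
\end{equation}

Take first $v=0$. In model I, $W_c$ increases from $\sqrt{3/2}\,c$ to $\sqrt3$, and therefore
\begin{equation}
\frac{\sqrt3}{2}\,\frac{1-c^2}{c}\le r_c\le\frac{\sqrt{3/2}}{c^2}.
\end{equation}
For $c=1$ the bound $W_c^2\ge3(1-g)$ also gives $r_c\le\sqrt3/2$. So we can choose
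\begin{equation}
c_1=\frac\epsilon3,\qquad \sigma=\frac{2}{c_1^2},\qquad c_0=\frac1{2\sigma},\qquad c_2=\frac12,\qquad c_3=1 .
\end{equation}
In model II, $W_c$ increases from $c/\sqrt{24}$ to $1/\sqrt{24}$, and therefore
\begin{equation}
3\sqrt6\,\frac{1-c^2}{c}\le r_c\le3\sqrt6\,\frac{1-c^2}{c^2}.
\end{equation}
We choose $\sigma=10$ and $(c_0,c_1,c_2,c_3)=(\frac12,\frac23,\frac9{10},\frac{19}{20})$. Then $r_{c_0}>11$, $r_{c_1}<9.2$, $r_{c_2}>1.5$ and $0<r_{c_3}<0.8$.

The four functions $W_{c_i}$ are bounded away from zero and the inequalities are strict. They therefore persist, uniformly, for small $|v|$ and for slightly negative $\phi$. This fixes $v_0$. We may also assume that the common limit $W_\infty$ of the $W_c$ at $\phi_\infty$ is less than $2$.

The other constants are chosen in the following order: $\kappa\le1$ small, $b\ge2$ large, $\rho$ small, and $\eta$ small. The constants implied by $O(\rho)$ and $O(\eta)$ depend only on $\sigma$, $b$ and the $c_i$. We write
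\begin{equation}
w_j=g_j\delta_j=\eta g_j^2 .
\end{equation}
Note that $g$, $\delta_j$ and $w_j$ change by factors $1+O(\eta)$ from one cell to the next.

\block
The first step is a variational problem in which the routes are prescribed. If $s$ is the arc length in field space, a solution obeys $dW/ds=(2V+\frac23W^2)^{1/2}$. We will integrate this equation backwards along arbitrary paths and maximize the result, which is an instance of Herglotz's variational principle \cite{Herglotz}.

Fix a large integer $J$ and a word $\omega=\omega_0\ldots\omega_{J-1}$ of zeros and ones. We call the $j$th cell closed if $\omega_j=1$, and we block its base by replacing $\beta$ with
\begin{equation}
\beta_\omega=\beta+b^2\sum_{j<J}\omega_j\,k_j .
\end{equation}
Here $0\le k_j\le1$ is smooth. It equals one within the distance $\rho\delta_j$ of the middle third of the base, and vanishes beyond the distance $2\rho\delta_j$. The blocks are only an auxiliary device, and the solutions will never touch them.

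Let $\Gamma_\omega$ consist of the edges of the first $J$ triangles, with the parts of the closed bases that lie within $2\rho\delta_j$ of the middle third removed. Each closed base leaves two stubs. We have $\beta_\omega\le\kappa$ on $\Gamma_\omega$. In the half plane $\phi\le\phi_J$ we have $\beta_\omega\ge b^2$ outside a closed neighbourhood $U\supset D$ of $\Gamma_\omega$, whose width in the $j$th cell is $O(\rho)\delta_j$.

We also truncate the square root. Define $c^2$ by $c^2g^2=2V_0+\frac23\max(W,0)^2$, in agreement with (\ref{Wc}). Let $\hat c^2$ be the point of $[c_0^2/4,4]$ nearest to $c^2$, and put
\begin{equation}
F(\Phi,W)=g\sqrt{\hat c^2+\beta_\omega}.
\end{equation}
This function is Lipschitz and nondecreasing in $W$. For all $W$,
\begin{equation}\label{Fbounds}
\tfrac12c_0g\le F\le2bg,\qquad F\le3g\ \mbox{ on }\Gamma_\omega,\qquad F\ge bg\ \mbox{ outside }U .
\end{equation}

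Consider rectifiable paths $\Phi(s)$, $0\le s\le L$, which stay in $\phi\le\phi_J$, start in $D$ and end at $P_J$. Along each we solve
\begin{equation}\label{cost}
\frac{dW}{ds}=F(\Phi,W),\qquad W(L)=x ,
\end{equation}
where $x$ lies between $x_-=W_{c_1}(\phi_J)$ and $x_+=W_{c_2}(\phi_J)$. We call the increase of $W$ along an arc its cost, and define
\begin{equation}\label{Z}
Z(\omega,x)=\max\big[\,2W(0)-f(\Phi(0))\,\big].
\end{equation}

The maximum is attained. Since $F$ has a positive lower bound on the half plane, a maximizing sequence has bounded length, and a subsequence converges uniformly. The limit has speed at most one, and reparametrizing it by arc length can only lower the cost. Since $F$ is nondecreasing in $W$, a change of $x$ changes $W(0)$ by at most the same amount. Hence $Z$ is continuous in $x$. Finally, solutions of (\ref{cost}) along a given path cannot cross. Therefore no arc of a maximizer can be replaced by a cheaper arc with the same end points.

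\block
The second step is to show that a maximizer follows the valleys. We call $\int g\,ds$ the weighted length. There is a constant $C\geq1$, depending only on $\sigma$, with the following property: if two points of $\Gamma_\omega$ are joined by a curve of weighted length $\ell$, they are joined within $\Gamma_\omega$ by a curve of weighted length at most $C\ell$. For points in equal or adjacent cells, this holds because the edges there either meet at fixed angles or are a fixed fraction of $\delta_j$ apart. For more distant points, any curve needs at least $w_j/2$ to cross each cell in between, while the sides of the triangle need at most $\sigma w_j$. We choose $b=6C$.

A maximizer starts and ends in $U$. Consider a maximal arc outside $U$, with weighted length $\ell$. Its end points are near two cells, and we let $i$ be the smaller of their indices. By (\ref{Fbounds}) the arc costs at least $b\ell$. We could instead step from one end point to $\Gamma_\omega$, travel within $\Gamma_\omega$, and step to the other end point. Hence
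\begin{equation}
b\ell\le3C\ell+O(\rho)\,w_i ,
\end{equation}
so that $\ell=O(\rho)w_i$. The whole maximizer thus lies within a distance $O(\rho)\delta_j$ of $\Gamma_\omega$.

Suppose that it reached the support of $k_j$ in a closed cell. It could get there only along a stub, whose neighbourhood is a dead end. It would then pass the middle of that stub twice, at points $O(\rho)\delta_j$ apart, and travel at least $\delta_j/4$ in between. This detour costs at least $c_0w_j/16$, whereas the straight segment between the two points costs $O(\rho)w_j$. For small $\rho$ this is impossible. We conclude that $\beta_\omega=\beta$ in a neighbourhood of the maximizer.

Put $s_0=0$, and for $j\ge1$ let $s_j$ be the first value of $s$ with $\phi=\phi_j$. Then $\Phi(s_j)$ is within $O(\rho)\delta_j$ of $P_j$. The middle line of a closed cell can be crossed only within $O(\rho)\delta_j$ of the apex. Therefore
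\begin{equation}\label{long}
s_{j+1}-s_j\ge\big(\sigma-O(\rho)\big)\delta_j\qquad\mbox{if }\omega_j=1 .
\end{equation}

\block
The third step is to bound $W$. Suppose that along some path $dW/ds<dW_c/ds$ wherever $W\le W_c$. If $W\ge W_c$ at the end, then $W\ge W_c$ everywhere, since $W$ could not catch up after falling below. On $\Gamma_\omega$ we have $F\le g\sqrt{c_i^2+\kappa}$ wherever $W\le W_{c_i}$. On the sides of the triangles $d\phi/ds=1/\sigma$, and on the bases $d\phi/ds=1$. For small $\kappa$, (\ref{ineq}) therefore gives the following bounds for paths from $P_j$ to $P_J$:
\begin{eqnarray}
W\ge W_{c_0}&&\mbox{along the sides, for any $\omega$ and $x$,}\label{sides}\\
W\ge W_{c_2}&&\mbox{along the bases, if these are open and $x=x_+$.}\label{bases}
\end{eqnarray}

From a point of a maximizer in the $j$th cell we could go straight to $P_{j+1}$, at a cost $O(\eta)g_j^2$, and continue along the sides. (Points with $\phi<0$ are counted in the cell $j=0$.) By optimality, (\ref{sides}) gives a lower bound for $W$ at that point. On the other hand, wherever $W\ge W_{c_3}$ we have $F\ge c_3g>|dW_{c_3}/ds|$. So $W$ could not come back below $W_{c_3}$ to reach its final value $x$. Along a maximizer we thus have
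\begin{equation}\label{band}
W_{c_0}-O(\eta)g^2\le W\le W_{c_3},\qquad\mbox{i.e.}\qquad c_0-O(\eta)\le c\le c_3 .
\end{equation}
In particular $W>0$, and the truncation is inactive. Near the maximizer, $F=(2V+\frac23W^2)^{1/2}$ with the true potential (\ref{pot}).

Now let $x=x_-$, and let all cells from the $j$th onwards be closed. We claim that a maximizer satisfies
\begin{equation}\label{closed}
W(s_j)\le W_{c_1}(\phi_j).
\end{equation}
For $j=J$ this holds because $W(s_J)\le x_-$. Suppose that it fails for some $j<J$. For $s_j\le s\le s_{j+1}$ we then have $W>W_{c_1}(\phi_j)$ and $V_0\ge V_0(\phi_j)-w_j$. Hence $F^2\ge(c_1^2-2\eta)g_j^2$. By (\ref{long}) and (\ref{ineq}), for small $\rho$ and $\eta$,
\begin{eqnarray}
W(s_{j+1})-W(s_j)&\ge&\sqrt{c_1^2-2\eta}\,\big(\sigma-O(\rho)\big)w_j\nonumber\\
&\ge&c_1w_j\sup r_{c_1}\ \ge\ W_{c_1}(\phi_{j+1})-W_{c_1}(\phi_j).
\end{eqnarray}
So (\ref{closed}) fails for $j+1$ as well, and eventually for $J$. This is a contradiction.

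\block
The fourth step is to show that no tension is missed. We order the words as binary numbers, with $\omega_0$ as the leading digit. For the first word we may start at the minimum of $f$ in $D$, step to $P_0$ and use (\ref{bases}). For the last word we use (\ref{closed}). With (\ref{window}) this gives, for small $\eta$,
\begin{equation}\label{ends}
\begin{array}{l}
Z(0\ldots0,x_+)\ge2W_{c_2}(0)-O(\eta)-T>0,\\[3pt]
Z(1\ldots1,x_-)\le2W_{c_1}(0)-T<0 .
\end{array}
\end{equation}
The key fact is that consecutive words $\omega$ and $\tilde\omega$ overlap:
\begin{equation}\label{overlap}
Z(\omega,x_-)\le Z(\tilde\omega,x_+).
\end{equation}

Consecutive words agree before some position $j$. From there on, $\omega$ reads $01\ldots1$ and $\tilde\omega$ reads $10\ldots0$. Take a maximizer for $(\omega,x_-)$. By (\ref{closed}),
\begin{equation}\label{old}
W(s_j)\le W(s_{j+1})\le W_{c_1}(\phi_{j+1}).
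\end{equation}
As a trial path for $(\tilde\omega,x_+)$, follow this maximizer up to $s_j$, go straight to $P_{j+1}$, and continue along the bases. By (\ref{bases}) and $F\le2bg$, the corresponding solution of (\ref{cost}) has
\begin{equation}\label{new}
\tilde W(s_j)\ge W_{c_2}(\phi_{j+1})-O(\eta)g_j^2 .
\end{equation}
From (\ref{Wc}) we get $W_{c_2}-W_{c_1}\ge\frac38(c_2^2-c_1^2)g^2$. For small $\eta$, independently of $j$ and $J$, (\ref{old}) and (\ref{new}) therefore imply $\tilde W(s_j)>W(s_j)$. Before $s_j$ the two paths coincide and see the same $F$. Hence $\tilde W(0)>W(0)$, which proves (\ref{overlap}).

Let $\omega$ be the last word with $Z(\omega,x_+)\ge0$, which exists by (\ref{ends}). Then $Z(\omega,x_-)<0$. This follows from (\ref{ends}) if $\omega=1\ldots1$, and from (\ref{overlap}) otherwise. By continuity there is an $x$ with
\begin{equation}\label{zero}
Z(\omega,x)=0 .
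\end{equation}

\block
The fifth step is to turn the maximizer of (\ref{zero}) into a solution. It obeys $f(\Phi(0))=2W(0)<2W_\infty<4$, so by (\ref{fcond}) it starts in the interior of $D$. We can therefore vary it freely for $0\le s<s_{J-1}$. Let $n=d\Phi/ds$ and $\mu=\exp(-\int_0^s\partial_WF\,ds)$. Linearizing (\ref{cost}), including the change of arc length, gives
\begin{equation}
\delta W(0)=-\int ds\,\mu\Big(\partial_\Phi F\cdot\delta\Phi+F\,n\cdot\frac{d\,\delta\Phi}{ds}\Big).
\end{equation}
Stationarity of (\ref{Z}) implies
\begin{equation}\label{EL}
\frac{d}{ds}(\mu Fn)=\mu\,\partial_\Phi F,\qquad 2Fn\big|_{s=0}=\partial f .
\end{equation}
The first equation holds weakly at first. It shows that $n$ is continuous, and then that the path is smooth.

Now define $y$ by $dy=ds/F$, and $A$ by $A'=-W/6$. Then $\Phi'=Fn$ and $\mu=e^{4A}$. Equations (\ref{cost}) and (\ref{EL}) become
\begin{equation}
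W'=|\Phi'|^2=2V+\tfrac23W^2,\qquad (e^{4A}\Phi')'=e^{4A}\partial V .
\end{equation}
These are all the bulk equations. At $y=0^+$ we have $2\Phi'=\partial f$ by (\ref{EL}) and $2W=f$ by (\ref{zero}). These are the conditions (\ref{jump}) for the symmetric continuation to $y<0$.

It remains to let $J\to\infty$. Along a subsequence $\Phi(0)$ converges in $D$, and with it all the initial data. We have $|\Phi'|\le2bg$, and $\int^{\phi_\infty}d\phi/g$ diverges. So on any bounded range of $y$ the solutions are defined for large $J$, and they stay in a compact region where $V$ is smooth. They converge to a solution for all $y\ge0$, which obeys the matching conditions and (\ref{band}).

For this solution $W$ is bounded and $W'\ge c_0^2g^2/4$, so $g^2$ is integrable in $y$. Since $g'$ is bounded, $g\to0$. Hence $\phi\to\phi_\infty$, $\theta\to0$, $\Phi'\to0$ and $W\to W_\infty$. The curvature is bounded and tends to that of $adS_5$. Moreover $A\le-W(0^+)|y|/6$ with $W(0^+)\geq T/2>0$. So $M_{Pl}$ is finite, $e^{4A}W\to0$, and (\ref{consistent}) holds without any additional source.

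In model II consider $\Delta=W_\infty^2-W^2=\frac32(1-c^2)g^2$. By (\ref{band}) we have $\frac15\le c^2\le c_3^2<1$, and therefore
\begin{equation}
\frac{d\Delta}{dA}=12|\Phi'|^2\ge12c^2g^2=\frac{8c^2}{1-c^2}\,\Delta\ge2\Delta .
\end{equation}
Since $A$ decreases, $\Delta\le\Delta(0)e^{2A}$. As $|\Phi'|^2\le4b^2g^2$ is at most a constant times $\Delta$, the tidal forces are bounded.

\block
We still have to exclude tachyons. For this we use that the solutions arise as maxima. Consider the equation
\begin{equation}\label{lapse}
W'=\frac{|\Phi'|^2}{2N}+N\Big(V+\frac13W^2\Big).
\end{equation}
Near a maximizer its right hand side is at least $F|\Phi'|$, with equality on the maximizer for $N=1$. Put $\Phi\to\Phi+t\chi$ and $N=1+t\nu$, where $\chi$ and $\nu$ vanish at large $y$, and keep $W$ fixed there. For large finite $J$, the quantity $2W(0)-f$ computed from (\ref{lapse}) is then maximal at $t=0$. At first order in $t$ one finds $\delta W=p\cdot\chi$. The second order gives
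\begin{equation}\label{Q}
Q(\chi,\nu)\equiv\int_0^\infty dy\,e^{4A}q+\tfrac12\,\chi\cdot\partial^2f\,\chi\big|_{y=0}\ \ge0,
\end{equation}
where
\begin{equation}
q=|\chi'-\nu p|^2+\chi\cdot\partial^2V\chi+\tfrac23(p\cdot\chi)^2+2\nu\,p'\cdot\chi .
\end{equation}
For fixed $\chi$ and $\nu$ this inequality survives the limit $J\to\infty$.

A scalar fluctuation with four dimensional mass $m\neq0$ can be brought to the form $\delta\Phi=\chi$ and
\begin{equation}
ds^2=e^{2A}(1+2\psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-2\psi)^2dy^2 ,
\end{equation}
with the brane at $y=0$. The linearized equations are (5.2)--(5.4) of \cite{AG}. We put $\nu=-2\psi$ and $\pi=\chi'-\nu p$, and use the $\mu y$ equation $-6(\psi'+2A'\psi)=p\cdot\chi$ to eliminate $\psi'$. The remaining equations read
\begin{eqnarray}
\pi'-\tfrac23W\pi&=&\partial^2V\chi+\tfrac23(p\cdot\chi)\,p+\nu p'-m^2e^{-2A}\chi,\\
p\cdot\pi-p'\cdot\chi&=&6m^2e^{-2A}\psi ,
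\end{eqnarray}
with $2\pi=\partial^2f\,\chi$ at the brane. They imply
\begin{equation}
\big(e^{4A}\chi\cdot\pi\big)'=e^{4A}q-m^2e^{2A}\big(|\chi|^2+12\psi^2\big).
\end{equation}
Let $\zeta$ be a smooth cutoff which equals one for $y\le Y$, vanishes for $y\ge Y+1$, and has $|\zeta'|\le2$. Multiplying by $\zeta^2$ and integrating, we obtain
\begin{equation}
m^2\int_0^\infty dy\,e^{2A}\zeta^2\big(|\chi|^2+12\psi^2\big)
=Q(\zeta\chi,\zeta\nu)-\int_0^\infty dy\,e^{4A}\zeta'^2|\chi|^2 .
\end{equation}
For a normalizable mode, the integral on the left tends to the squared norm as $Y\to\infty$, and the last integral tends to zero. So (\ref{Q}) excludes $m^2<0$. The graviton modes obey $-(e^{4A}\gamma')'=m^2e^{2A}\gamma$ with $\gamma'(0)=0$, and the same cutoff argument applies to them. This completes the proof of (B).

\block
Let us finally turn to nearby curved solutions and to the limits of the result. Statement (B) establishes self-tuning in the sense of \cite{CEGH,FLLN2}: a flat solution exists for every tension in an interval. It does not establish the stronger property demanded in \cite{LM}, that curved solutions be absent. We expect other sequences of routes to give curved branes at the same tension, and we have no mechanism that selects the flat one. We have also not studied massless scalar modes or tunnelling between routes.

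The bulk is treated classically, and its potential is engineered. Apart from the constant $v$, the changes of $V$ allowed by (\ref{beta}) are measured in units of $g^2$, which tends to zero far from the brane. We know of no symmetry that protects this structure against bulk loops. The infinite chain of forks is essential. If the potential of model II is made smooth by a change in an arbitrarily small neighbourhood of $(\phi_\infty,0)$, statement (A) applies, and solutions with convergent scalars are fine-tuned again.

\block
We conclude that the fine-tuning found in \cite{FLLN1,FLLN2} persists for any number of scalars with smooth couplings. It holds for all resolutions with finitely many moduli, and for all infinite ends with finite Planck mass and convergent scalars. It is nevertheless not a consequence of regularity, a finite Planck mass, the null energy condition and the consistency condition (\ref{consistent}). With one canonical scalar and a smooth potential, bounded curvature and a finite Planck mass force fine-tuning. With two, the brane can remain flat over a range of tensions whose end points have any prescribed ratio.

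\end{document}
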